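\documentclass[12pt,a4paper]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[plainpages=false,colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathcal{E}}
\newcommand\OO{\mathcal{O}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\angles[1]{\langle #1\rangle}

\title{Class Bounding Sets, Dual Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A set of powers of a prime $p$ is class bounding if the $p$-groups with that set of character degrees have bounded nilpotency class.
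  We determine the class bounding sets whose members are smaller than $p^p$, for odd $p$: they are the sets that contain no run $p^b,p^{b+1},\dots,p^{2b+1}$.
  This decides every pattern of exponents for all but finitely many primes.
  We also show that the answer can depend on the prime, since $\{1,p^2,p^4,p^5,p^6\}$ is class bounding for $p\geq7$ but not for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

The nilpotency class of a finite group can be read from its character table, using either the rows or the columns.
Andrus, Heged\H us and Okuyama~\cite{AHO} explain this by a duality.
When the normalized tables of two groups are transposes of each other, character degrees of one become square roots of class sizes of the other, and the lower central series of one becomes the upper central series of the other.
Here we study how much the degrees alone, without multiplicities, say about the class.

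\begin{definition}
  Let $p$ be a prime and let $S$ be a finite set of powers of $p$ containing $1$.
  We call $S$ \emph{class bounding} if there is a bound on the nilpotency class of the finite $p$-groups whose set of irreducible character degrees is $S$.
\end{definition}

Both possibilities occur.

\begin{theorem}[\cite{IS}]\label{thm:IS}
  If $p\in S$, then $S$ is not class bounding.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{IM}}]\label{thm:IM}
  If $S\subseteq\{1,p^a,p^{a+1},\dots,p^{2a}\}$ for some $a>1$, then $S$ is class bounding.
\end{theorem}

The problem of determining the class bounding sets goes back to these two papers.
Moret\'o's survey~\cite[Section~3]{M} lists it as open, with no progress in twenty years.
We solve it whenever the prime is larger than the exponents involved.

\begin{theorem}\label{thm:main}
  Let $p$ be an odd prime and let $S$ be a set of powers of $p$ that contains $1$ and whose members are smaller than $p^p$.
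  Then $S$ is class bounding if and only if there is no integer $b\geq0$ with
  \[ \{p^b,p^{b+1},\dots,p^{2b+1}\}\subseteq S. \]
\end{theorem}

The case $b=0$ is the obstruction of Theorem~\ref{thm:IS}, and the sets of Theorem~\ref{thm:IM} are one step too short to contain a run.
The criterion cannot be extended to all sets and all primes.

\begin{theorem}\label{thm:two}
  The set $\{1,4,16,32,64\}$ is not class bounding, although it contains no run $2^b,\dots,2^{2b+1}$.
\end{theorem}

\begin{remark}
  A set containing a run is not class bounding for any odd $p$, whatever its size (Proposition~\ref{prop:examples}).
  The bound $p^p$ is needed only for the converse.
  We do not determine the class bounding sets for $p=2$, or among the sets with a member $p^p$ or larger and no run.
\end{remark}

The groups we meet do not have transposes in the sense of~\cite{AHO}, but they have large abelian normal subgroups, and we apply Pontryagin duality to those.
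Degrees then become orbit sizes in a dual module, and the class is reflected in the upper central series of that module.
Section~\ref{sec:basic} sets this up and passes to a limit.
In Sections~\ref{sec:corr} and~\ref{sec:degrees} we show that the degrees of the limit contain a run.
The last section contains the examples.

The closest earlier work is that of Jaikin-Zapirain and Moret\'o~\cite{JM}.
They brought $p$-adic space groups into the problem, used them to find further class bounding sets, and constructed the first sets without $p$ that are not class bounding.
The reduction in Proposition~\ref{prop:reduction} is their idea, and we claim no priority for the existence of examples like those of Proposition~\ref{prop:examples}.
We prove both in the form we need.
To our knowledge the necessity of a run, which rests on Theorem~\ref{thm:interval}, and the dependence on the prime are new.

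\section{Basic Results}\label{sec:basic}

For a finite $p$-group or a pro-$p$ group $G$, let $\Irr(G)$ be the set of irreducible complex characters of its finite continuous quotients.
The \emph{exponent} of $\chi\in\Irr(G)$ is $\log_p\chi(1)$.
We write $\E(G)$ for the set of exponents, and $\E^\infty(G)$ for the set of those attained by infinitely many characters.
The interval $[a,b]$ consists of integers.
For Clifford theory and other standard facts we refer to~\cite{I}.

The following elementary fact resembles the duality in~\cite{AHO}.
Modules are written additively, $\widehat M$ is the group of linear characters of $M$, and $I$ is the augmentation ideal of the integral group ring of the acting group.

\begin{proposition}\label{prop:dual}
  Let a finite $p$-group $\Gamma$ act on a finite abelian $p$-group $M$, and let $P=\widehat M\rtimes\Gamma$.
  The character degrees of $P$ are the numbers $\abs{\Gamma:\Gamma_x}\,\psi(1)$ with $x\in M$ and $\psi\in\Irr(\Gamma_x)$.
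  If $I^rM\neq0$, then the class of $P$ exceeds $r$.
\end{proposition}
\begin{proof}
  We have $\Irr(\widehat M)=M$, and each $x\in M$ extends to its inertia group $\widehat M\rtimes\Gamma_x$.
  The theorems of Clifford and Gallagher give the degrees.
  The annihilator of $I^r\widehat M$ is $\{x\in M: I^rx=0\}$, the $r$th term of the upper central series of the module $M$.
  If this is not $M$, then $0\neq I^r\widehat M\leq\gamma_{r+1}(P)$.
\end{proof}

\begin{definition}
  Let $V$ be a finite dimensional $\Q_p$-space.
  A \emph{space group} on $V$ is a group $G$ of affine transformations of $V$ whose linear parts form a finite $p$-group $T$, the \emph{point group}, and whose translations form a $\Z_p$-lattice $L$ spanning $V$.
  It is \emph{irreducible} if $T\neq1$ and $T$ acts irreducibly on $V$.
\end{definition}

A space group is a pro-$p$ group with $G/L=T$.
The preimage $G_U$ of a subgroup $U\leq T$ is a space group on $V$ with point group $U$.
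If $V=V'\oplus V''$ is a decomposition of $T$-modules, then $G$ acts affinely on $V'=V/V''$.
The group it induces is a space group on $V'$, since its translations contain the image of $L$ with finite index.
We call it the \emph{image of $G$ on $V'$}.

\begin{proposition}\label{prop:reduction}
  Let $E$ be a finite set.
  If the finite $p$-groups $P$ with $\E(P)\subseteq E$ have unbounded class, then there is an irreducible space group $G$ with $\E(G)\subseteq E$.
\end{proposition}
\begin{proof}
  Take such groups $P_1,P_2,\dots$ with class tending to infinity.
  Some irreducible character of $P_j$ is nontrivial on the last term of its lower central series.
  Factoring out its kernel, we may assume that $P_j$ is a monomial linear group of degree at most $p^{\max E}$.
  The diagonal matrices form an abelian normal subgroup $A_j$ of bounded index and bounded rank.

  For fixed $t\geq0$ the groups $P_j/p^tA_j$ have bounded order.
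  After passing to a subsequence, for each $t$ the pairs $(P_j/p^tA_j,\,A_j/p^tA_j)$ with $j\geq t$ are all isomorphic to one pair $(Q_t,B_t)$.
  Choose surjections $(Q_{t+1},B_{t+1})\to(Q_t,B_t)$ with kernels $p^tB_{t+1}$, and let $(\Gamma,B)$ be the inverse limit.
  Then $\E(\Gamma)\subseteq E$, the group $B$ is a finitely generated $\Z_p$-module, and $\Gamma/B=Q_0$.

  Suppose that $Q_0$ acts trivially on $B\otimes\Q_p$.
  Then $IB$ is finite, so $I^cB=0$ for some $c$.
  Hence $I^cA_j\leq p^tA_j$ whenever $j\geq t$.
  Since $\abs{Q_0}I\subseteq I^2$, we can fix $t$ with $p^tI\subseteq I^{c+2}$.
  For $j\geq t$ we obtain $I^{c+1}A_j\leq p^tIA_j\leq I^{c+2}A_j$, and so $I^{c+1}A_j=0$.
  This bounds the class of $P_j$, a contradiction.

  Thus $B\otimes\Q_p$ has a nontrivial irreducible quotient $V$.
  As $H^2(Q_0,V)=0$, the map $B\to V$ extends to a homomorphism from $\Gamma$ to the affine group of $V$.
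  Its image is the required space group.
\end{proof}

We also need the well known structure of irreducible representations of $p$-groups, due to Roquette~\cite{R}, with some details added.

\begin{lemma}\label{lem:structure}
  Let $p$ be odd, and let a finite $p$-group $T\neq1$ act faithfully and irreducibly on a $\Q_p$-space $V$.
  There are integers $b\geq0$ and $m\geq1$, and a subspace $W$ with stabilizer $H$, such that the following hold.
  \begin{enumerate}
  \item[(a)] $\abs{T:H}=p^b$, and $V$ is the direct sum of the translates of $W$.
    Moreover $W\cong\Q_p(\zeta)$ for a root of unity $\zeta$ of order $p^m$, and $H$ acts on $W$ as $\angles{\zeta}$.
  \item[(b)] The absolutely irreducible constituents of $V$ have degree $p^b$, and $\abs{T}\geq p^{2b+m}$.
  \item[(c)] For every $t\in T\setminus H$, some $u\in T$ fixes $W$ pointwise, stabilizes $tW$, and acts on $tW$ with order $p$.
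  \end{enumerate}
  We say that $V$ has \emph{type} $(b,m)$.
  If $b>0$, then there is a subgroup $T_1$ of index $p$ such that $V=V_0\oplus\dots\oplus V_{p-1}$, where the $V_i$ are irreducible $T_1$-modules of type $(b-1,m)$, permuted transitively by $T$.
\end{lemma}
\begin{proof}
  The center of $T$ is cyclic, and its subgroup $Z$ of order $p$ fixes no nonzero vector.
  We use induction on $\abs{T}$ and prove in addition that $Z\leq H$.
  If $T$ is cyclic, take $b=0$ and $W=V$.

  Otherwise, as $p$ is odd, $T$ has a normal subgroup $A\cong C_p\times C_p$.
  It contains $Z$, and $T_1=C_T(A)$ has index $p$.
  The other subgroups $A_0,\dots,A_{p-1}$ of order $p$ in $A$ are permuted transitively by $T$, and $V$ is the direct sum of the spaces $V_i=C_V(A_i)$.
  Hence $V_0$ is an irreducible $T_1$-module.
  Let $\overline T_1$ be the group induced on it.
  Apply induction to $\overline T_1$, call the resulting type $(b-1,m)$, and take the resulting $W\subseteq V_0$.
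  Then (a) holds.
  The image of $Z$ is the central subgroup of order $p$ in $\overline T_1$, so $Z$ stabilizes $W$ and all its translates.

  On an absolutely irreducible constituent of $V_0$ the group $A$ acts by a linear character whose inertia group is $T_1$, so this constituent induces irreducibly to $T$.
  Also $\abs{T}\geq p^2\abs{\overline T_1}$, because $A_0$ is trivial on $V_0$.
  This proves (b).

  For $t\in T_1$, part (c) follows by induction.
  If $t\notin T_1$, then $tW\subseteq V_i$ with $i\neq0$.
  Since $A=A_i\times Z$, a generator $u$ of $A_0$ acts on $V_i$ as a nontrivial element of $Z$, and so it satisfies (c).
\end{proof}

\section{Character Correspondences}\label{sec:corr}

Throughout this section $G$ is a space group on $V$ with point group $T$ and lattice $L$.
We give three ways of obtaining irreducible characters of $G$ by induction.
The first uses orbits on the dual space $V^*$.

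\begin{proposition}\label{prop:stabilizer}
  Let $U$ be the stabilizer in $T$ of a nonzero $f\in V^*$, and let $\abs{T:U}=p^a$.
  Then $a+\E(G_U)\subseteq\E^\infty(G)$.
\end{proposition}
\begin{proof}
  Let $\psi$ be a character of the additive group $\Q_p$ with kernel $\Z_p$.
  As $f$ is $U$-invariant, $\mu_t(g)=\psi(p^{-t}f(g(0)))$ defines a linear character of $G_U$ for every integer $t$.
  Let $\theta\in\Irr(G_U)$, and choose $s$ with $p^sL\leq\ker\theta$.

  For $x\in T\setminus U$ the functional $xf-f$ is nonzero on $p^sL$.
  So for all large $t$ the restriction of $\mu_t$ to $p^sL$ has inertia group $G_U$.
  The irreducible character $\theta\mu_t$ lies over this restriction, and therefore $(\theta\mu_t)^G$ is irreducible.
  The orders of the restrictions tend to infinity, so we obtain infinitely many characters.
\end{proof}

\begin{proposition}\label{prop:block}
  Let $p$ be odd, and let $G$ be irreducible with $V$ of type $(b,m)$, where $b>0$.
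  In the notation of Lemma~\ref{lem:structure}, let $\overline G$ be the image of $G_{T_1}$ on $V_0$.
  Then $1+\E^\infty(\overline G)\subseteq\E^\infty(G)$.
\end{proposition}
\begin{proof}
  A character of $\overline G$, viewed as a character of $G_{T_1}$, is trivial on $L\cap V_i$ for $i\neq0$.
  If it is $G$-invariant, then it is trivial on $L\cap V_0$ as well.
  These subgroups generate an open subgroup, so only finitely many members of $\Irr(\overline G)$ are invariant.
  The others induce irreducibly to $G$, and at most $p$ of them induce the same character.
\end{proof}

The third construction is the only one that needs $p$ to be large.
It uses the orbit method, in the following form (see~\cite{BS}).
Let $X$ be a finite $p$-group of class less than $p$, identified with its Lie ring $\mathfrak x$ by the Lazard correspondence.
Let $f$ be an additive character of $\mathfrak x$ with coadjoint orbit $\Omega$.
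Then $\abs{\Omega}$ is the index in $\mathfrak x$ of the radical of the alternating form $f([x,y])$, and $\abs{\Omega}^{-1/2}\sum_{f'\in\Omega}f'$ is an irreducible character of $X$.

\begin{lemma}\label{lem:pencil}
  Let $X$ be a finite $p$-group of class less than $p$, and let $Y$ be a subgroup of index less than $p^p$.
  Let $\nu$ and $\chi$ be linear characters of $Y$ such that $\chi^X$ is irreducible.
  Then $(\nu\chi^c)^X$ is irreducible for some integer $c$.
\end{lemma}
\begin{proof}
  Let $\mathfrak y$ be the Lie ring of $Y$.
  A linear character $\mu$ of $Y$ is an additive character of $\mathfrak y$ that is trivial on $[\mathfrak y,\mathfrak y]$.
  Extend it to an additive character $f$ of $\mathfrak x$, with orbit $\Omega$.
  The character formula shows that the irreducible character attached to $\Omega$ lies over $\mu$.
  Hence $\mu^X$ is irreducible exactly when $\abs{X:Y}=\abs{\Omega}^{1/2}$.
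  This says that the isotropic subgroup $\mathfrak y$ is maximal isotropic for $f([x,y])$.
  Equivalently, the homomorphism
  \[ \alpha_f\colon\mathfrak x/\mathfrak y\to\widehat{\mathfrak y},\qquad x\mapsto f([x,\cdot\,]) \]
  is injective.

  Let $f$ and $h$ extend $\nu$ and $\chi$, and write $\widehat{\mathfrak y}$ additively.
  Then $\alpha_h$ is injective.
  If the lemma fails, then for each $c\in[0,p-1]$ there is $x_c$ of order $p$ in $\mathfrak x/\mathfrak y$ with $(\alpha_f+c\alpha_h)x_c=0$.
  The $x_c$ are linearly independent over $\F_p$.
  Indeed, take a shortest relation $\sum r_cx_c=0$, with $r_d\neq0$, and apply $\alpha_f+d\alpha_h$.
  The injectivity of $\alpha_h$ gives the shorter nontrivial relation $\sum(d-c)r_cx_c=0$.
  So $\abs{X:Y}\geq p^p$, contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{prop:low}
  Let $p$ be odd, let $G$ be irreducible with $V$ of type $(b,m)$, and suppose that $\abs{T}=p^n$ with $n<p$.
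  Then $[b,b+m-1]\subseteq\E(G)$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:structure}(b), the group $T$ has a character of exponent $b$.
  Fix $j$ with $0<j<m$.
  We construct a character of exponent $b+j$.

  Take $W=\Q_p(\zeta)$ and $H$ from Lemma~\ref{lem:structure}, and put $\OO=\Z_p[\zeta]$ and $\pi=\zeta-1$.
  Let $\overline G$ be the image of $G_H$ on $W$.
  Its lattice is a fractional ideal, which we may take to be $\OO$.
  The image of $L$ in it is $\pi^\delta\OO$ for some $\delta\geq0$.
  The quotient $\OO/\pi^\delta\OO$ is an image of the kernel of $H$ on $W$, so
  \[ \delta\leq n-m\leq p-2. \]

  Let $H_j$ be the subgroup of $H$ acting on $W$ as $\angles{\zeta^{p^j}}$.
  Choose a character $\overline\lambda$ of $\OO$ that is trivial on $\pi^{p^j}\OO$ but not on $\pi^{p^j-1}\OO$.
  Since $\zeta^{p^j}-1$ has valuation $p^j$, this character is fixed by $\zeta^{p^j}$.
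  As $\angles{\zeta^{p^j}}$ is cyclic, $\overline\lambda$ extends to the image of $G_{H_j}$ in $\overline G$.
  Let $\nu$ be the resulting linear character of $G_{H_j}$, and let $\lambda$ be its restriction to $L$.

  An element of $H\setminus H_j$ acts on $W$ as a root of unity $\eta$ for which $\eta-1$ has valuation at most $p^{j-1}$.
  Since $p^{j-1}+\delta\leq p^j-1$, the character $\overline\lambda$ is nontrivial on $(\eta-1)\pi^\delta\OO$.
  Therefore the stabilizer $R$ of $\lambda$ in $T$ satisfies $R\cap H=H_j$.
  Put
  \[ X=G_R/\ker\lambda,\qquad Y=G_{H_j}/\ker\lambda. \]
  The group $X$ is a central extension of $R$.
  As $n\geq m\geq2$, its class is at most $n<p$.
  Also $\abs{X:Y}\leq\abs{T:H}=p^b<p^p$.

  Let $\chi$ be the restriction to $H_j$ of a faithful linear character of the cyclic group induced by $H$ on $W$.
  If $t\in R\setminus H_j$, then $t\notin H$, and we take $u$ as in Lemma~\ref{lem:structure}(c).
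  Both $u$ and $t^{-1}ut$ lie in $H_j$, the latter because $j<m$, and $\chi(u)=1\neq\chi(t^{-1}ut)$.
  By Mackey's criterion $\chi^R$ is irreducible.

  Now view $\chi$ as a character of $Y$.
  Lemma~\ref{lem:pencil} gives $c$ such that $(\nu\chi^c)^X$ is irreducible.
  This character lies over $\lambda$, so it induces irreducibly from $G_R$ to $G$.
  The result has degree $\abs{T:H_j}=p^{b+j}$.
\end{proof}

\section{Degrees of Space Groups}\label{sec:degrees}

The three constructions fit together without leaving a gap.
The induction passes through reducible modules, so we state the result for all space groups.

\begin{theorem}\label{thm:interval}
  Let $p$ be odd, and let $G$ be a space group on $V$ whose point group $T$ has order $p^n$ with $n<p$.
  Let $p^b$ be the largest degree of an absolutely irreducible constituent of $V$.
  Then $[b,n]\subseteq\E(G)$.
  Moreover, if $V'$ is a nontrivial irreducible summand of $V$ of type $(b,m)$, then $[b+m,n]\subseteq\E^\infty(G)$.
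\end{theorem}
\begin{proof}
  We use induction on $n$, the case $n=0$ being trivial.
  If $n>0$, then a summand $V'$ as in the statement exists.
  Write $V=V'\oplus V''$, and let $G^\flat$ be the image of $G$ on $V'$.
  Proposition~\ref{prop:low} gives
  \[ [b,b+m-1]\subseteq\E(G^\flat)\subseteq\E(G). \]
  So it is enough to prove the second assertion.

  Take $W\subseteq V'$ as in Lemma~\ref{lem:structure}.
  Choose $f\in V^*$ that is nonzero on $W$ and vanishes on $V''$ and on the other translates of $W$.
  An element of $T$ fixing $f$ stabilizes $W$ and acts on it as a root of unity $\eta$ with $f((\eta-1)W)=0$, so that $\eta=1$.
  Thus the stabilizer $U$ of $f$ is the pointwise stabilizer of $W$, and has index $p^{b+m}$.
  The absolutely irreducible constituents of $V$ as a $U$-module have degree at most $p^b$.
  By induction $[b,n-b-m]\subseteq\E(G_U)$, and Proposition~\ref{prop:stabilizer} yields
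  \[ [2b+m,n]\subseteq\E^\infty(G). \]

  This finishes the proof if $b=0$.
  If $b>0$, let $\overline G$ be the irreducible space group obtained from $G^\flat$ as in Proposition~\ref{prop:block}.
  Its module has type $(b-1,m)$, and its point group has order less than $p^n$ and at least $p^{2b-2+m}$.
  By induction $[b-1+m,\,2b-2+m]\subseteq\E^\infty(\overline G)$.
  Proposition~\ref{prop:block} now supplies the remaining exponents,
  \[ [b+m,\,2b+m-1]\subseteq\E^\infty(G^\flat)\subseteq\E^\infty(G). \qedhere \]
\end{proof}

\begin{corollary}\label{cor:bounding}
  Let $p$ be odd, and suppose that $E\subseteq[0,p-1]$ contains no interval $[b,2b+1]$ with $b\geq0$.
  Then the finite $p$-groups $P$ with $\E(P)\subseteq E$ have bounded class.
\end{corollary}
\begin{proof}
  Otherwise Proposition~\ref{prop:reduction} gives an irreducible space group $G$ with $\E(G)\subseteq E$.
  Let its point group have order $p^n$, and let its module $V$ have type $(b,m)$.
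  Since $V^*$ is not a finite union of proper subspaces, some functional has trivial stabilizer.
  Proposition~\ref{prop:stabilizer} shows that $n\in E$, so $n<p$.
  By Theorem~\ref{thm:interval} we have $[b,n]\subseteq E$, and $n\geq2b+1$ by Lemma~\ref{lem:structure}(b).
  This is a contradiction.
\end{proof}

\section{Examples of Unbounded Class}

We now construct groups with exactly the prescribed degrees.
Both constructions use lattices of Barnes--Wall type~\cite{BW}, on which the group acts trivially modulo a square root of $z-1$, up to a unit, where $z$ generates the commutator subgroup.

Let $p$ be odd and $b\geq0$.
Let $T$ be extraspecial of order $p^{2b+1}$ and exponent $p$, with center $Z=\angles{z}$; for $b=0$ take $T=Z$.
Let $\zeta$ have order $p$, let $\varpi^2=\zeta-1$, and put $\OO=\Z_p[\varpi]$ and $K=\Q_p(\varpi)$.

\begin{lemma}\label{lem:lattice}
  The algebra $KT/(z-\zeta)$ has an $\OO$-subalgebra $N$, finitely generated as a module, with $T\subseteq1+\varpi N$.
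  For $k\geq1$, the stabilizer in $T$ of any element of $N/\varpi^kN$ is abelian or equal to $T$.
\end{lemma}
\begin{proof}
  Let $x_1,\dots,x_{2b}$ generate $T$ modulo $Z$, and let $N$ be the $\OO$-algebra generated by the elements $a_i=(x_i-1)/\varpi$.
  If $x_ix_j=\zeta^ex_jx_i$, then
  \[ a_ia_j=\zeta^ea_ja_i+\frac{\zeta^e-1}{\varpi^2}(1+\varpi a_i+\varpi a_j). \]
  Since $x_i^p=1$ and $p\in\varpi^p\OO$, the element $a_i^p$ is an $\OO$-combination of lower powers of $a_i$.
  So $N$ is spanned by the ordered monomials in the $a_i$ with exponents less than $p$.
  Clearly $T\subseteq1+\varpi N$.

  Suppose that noncommuting elements $x,y\in T$ fix $s\in N$ modulo $\varpi^kN$.
  Then
  \[ (xy-yx)s=(x-1)(y-1)s-(y-1)(x-1)s\in\varpi^{k+1}N. \]
  As $xy-yx$ is $\varpi^2$ times a unit of $N$, we get $s\in\varpi^{k-1}N$.
  Hence all of $T$ fixes $s$ modulo $\varpi^kN$.
\end{proof}

\begin{proposition}\label{prop:examples}
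  Let $p$ be odd, and let $E$ be a finite set of nonnegative integers containing $0$ and $[b,2b+1]$.
  There are finite $p$-groups $P$ of arbitrarily large class with $\E(P)=E$.
\end{proposition}
\begin{proof}
  Let $n=\max E$ and $\Gamma=T\times C$, where $C$ is elementary abelian of order $p^{n-2b-1}$.
  Choose a complete flag in the symplectic space $T/Z$ that is closed under taking perpendicular spaces.
  Its preimages give subgroups $T=T_0>T_1>\dots>T_{2b}=Z$.
  Put $\Gamma_e=T_e\times C$ for $e\leq2b$, and continue with a chain $C=\Gamma_{2b+1}>\dots>\Gamma_n=1$, so that $\abs{\Gamma:\Gamma_e}=p^e$ for all $e$.
  Then $\E(\Gamma_e)=\{0,b-e\}$ for $e<b$, and $\Gamma_e$ is abelian for $e\geq b$.

  Call a subgroup \emph{small} if it has the form $A\times C$ with $A\leq T$ abelian.
  The index of a small subgroup lies between $p^b$ and $p^{2b+1}$.
  For each nonzero $e\in E$ we construct a $\Gamma$-module $M_e$ in which $\Gamma_e$ occurs as a stabilizer, and every stabilizer is $\Gamma$, $\Gamma_e$ or small.

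  If $e\leq2b$, take $M_e=\F_p\oplus\Gamma/\Gamma_e$ with $g(a,x)=(a,x+a\overline g)$.

  For $e>2b$, consider the $T$-submodule $M=(\Z+\varpi N)/\varpi^3N$ of $N/\varpi^3N$.
  Reduction modulo $\varpi N$ is a $T$-invariant map $\epsilon\colon M\to\F_p$.
  If $\epsilon(s)\neq0$, then $s$ is a unit of $N/\varpi^3N$, so its stabilizer in $T$ is $T\cap(1+\varpi^3N)$.
  This normal subgroup does not contain $z$, and hence is trivial.
  Take $M_e=M\oplus C/\Gamma_e$, with $T$ acting on the first summand and $c\in C$ acting by $c(s,x)=(s,x+\epsilon(s)\overline c)$.
  The stabilizer of $(s,x)$ is $\Gamma_e$ if $\epsilon(s)\neq0$.
  Otherwise it is $\Gamma$ or small, by Lemma~\ref{lem:lattice}.

  Let $D$ be the direct sum of the modules $M_e$ and of $N/\varpi^kN$, with $C$ acting trivially on the latter.
  A stabilizer in $D$ is an intersection of stabilizers in the summands, so it is small or equal to $\Gamma_e$ for some $e\in E$.
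  Every such $\Gamma_e$ occurs.
  Apply Proposition~\ref{prop:dual} to $P=\widehat D\rtimes\Gamma$.
  The stabilizer $\Gamma_e$ contributes the exponents $e$ and $b$ if $e<b$, and only $e$ if $e\geq b$.
  Small stabilizers contribute exponents in $[b,2b+1]$.
  Thus $\E(P)=E$.
  Finally $z-1$ acts on $N/\varpi^kN$ as $\varpi^2$, so the class of $P$ tends to infinity with $k$.
\end{proof}

Corollary~\ref{cor:bounding} and Proposition~\ref{prop:examples} together prove Theorem~\ref{thm:main}.

\subsection{The Prime Two}

To prove Theorem~\ref{thm:two} we construct a nonsplit space group that misses the exponent $3$.

Let $\OO=\Z_2[i]$ and $\pi=1+i$.
Put $X=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ and $Y=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$.
Both act trivially on $M_1/\pi M_1$, where
\[ M_1=\{(a,b)\in\OO^2: a\equiv b\bmod\pi\}. \]
So the group
\[ T=\angles{i,\ X\otimes1,\ Y\otimes1,\ 1\otimes X,\ 1\otimes Y} \]
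of order $64$ acts on $M=M_1\otimes_\OO M_1$, and acts trivially on $\Sigma=M/\pi M\cong\F_2^4$.

On $\overline T=T/\{\pm1\}\cong\F_2^5$ define a quadratic form $Q$ by $g^2=(-1)^{Q(g)}$.
Its polar form is the commutator form, whose radical is spanned by $i$, and $Q(i)=1$.
The elementary abelian subgroups of $T$ have order at most $8$.
Let $\phi_g$ be the operator induced on $\Sigma$ by $(g-1)/\pi$.
Then $g\mapsto\phi_g$ is a linear map on $\overline T$ with $\phi_i=1$.
From $(g-1)^2=g^2+1-2g$ and $\pi^2=2i$ we get $\phi_g^2=Q(g)$.

We introduce coordinates.
Let $\F=\F_{16}$, with trace $\Tr$ to $\F_2$ and symplectic form $\angles{x,y}=\Tr(xy^4)$.
All nonsingular quadratic spaces of dimension $5$ over $\F_2$ are isometric.
So we may take $\overline T=\F_2\oplus\F$, with $Q(\epsilon,v)=\epsilon+v^5+v^{10}$ and $i=(1,0)$.
The commutator form is then $\angles{v,w}$.

The operator $x\mapsto vx^2+v^2x^8$ on $\F$ is additive in $v$ and has square $v^5+v^{10}$.
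Thus $\F$ and $\Sigma$ are both $4$-dimensional modules for the Clifford algebra of $(\F,Q)$, which is $\mathrm{Mat}_4(\F_2)$.
We may therefore identify $\Sigma$ with $\F$ so that
\begin{equation}\label{eq:phi}
  \phi_{(\epsilon,v)}(x)=\epsilon x+vx^2+v^2x^8 .
\end{equation}
Then
\begin{equation}\label{eq:form}
  \angles{\phi_{(\epsilon,v)}x,y}=\epsilon\angles{x,y}+\Tr\bigl(v(x^2y^4+x^4y^2)\bigr)
\end{equation}
is an alternating form in $x$ and $y$.
In particular each $\phi_g$ is self-adjoint.

Fix $\alpha\in\F$ with $\alpha^4=\alpha+1$.
Its minimal polynomial over $\F_4$ is $\xi^2+\xi+\alpha^5$, and $\alpha^5\notin\F_2$.
Define a homomorphism $c\colon T\to\overline T\to\Sigma$ by $c(\epsilon,v)=(\alpha v)^4$, and set
\[ G=\{(t,g)\in M\rtimes T: t+\pi M=c(g)\}. \]
This is a space group with point group $T$ and lattice $L=\pi M$.
It contains $(0,-1)$.

\begin{lemma}\label{lem:top}
  Every nonlinear irreducible character of $G/\pi^2M$ has degree $4$.
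\end{lemma}
\begin{proof}
  The subgroup $D=(\pi M/\pi^2M)\times\angles{(0,-1)}\cong\Sigma\oplus\F_2$ is central, with quotient $\overline T$.
  Elements lying over $g=(\epsilon,v)$ and $h=(\delta,w)$ have commutator $(\phi_gc(h)+\phi_hc(g),\angles{v,w})\in D$.
  By~\eqref{eq:phi},
  \[ \phi_gc(h)+\phi_hc(g)=\alpha^4(\epsilon w^4+\delta v^4)+\alpha^8(vw^8+v^8w). \]
  A nontrivial character of $D$ is given by a nonzero pair $(y,a)\in\F\oplus\F_2$, through $(s,e)\mapsto\angles{s,y}+ae$.
  By~\eqref{eq:form}, it turns the commutator into the alternating form
  \[ \beta(g,h)=\epsilon\angles{x,w}+\delta\angles{x,v}+\angles{Fv,w},
     \qquad x=(\alpha y)^4,\quad F=\phi_{(a,\alpha^2y)}. \]
  The characters over it have degree $2^{r}$, where $2r$ is the rank of $\beta$.
  So we must show that the radical
  \[ \{(\epsilon,v): Fv=\epsilon x,\ \angles{x,v}=0\} \]
  has dimension at most $1$.

  This is clear if $F$ is invertible, which includes the case $y=0$.
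  Otherwise $x\neq0$ and $F^2=0$.
  From~\eqref{eq:phi} we compute
  \[ Fx=x\,(\alpha^2+x^5\alpha+a). \]
  Here $x^5\in\F_4$ and $a\in\F_2$, so the minimal polynomial of $\alpha$ shows that $Fx\neq0$.
  Hence the alternating form $\angles{Fv,w}$ has rank $2$, and $x\notin\im F$.
  An element of the radical therefore has $\epsilon=0$ and $v\in\ker F\cap x^\perp$.
  As $\ker F=(\im F)^\perp$ is a plane not contained in $x^\perp$, this intersection is a line.
\end{proof}

\begin{lemma}\label{lem:deep}
  If $\chi\in\Irr(G)$ is nontrivial on $\pi^2M$, then $\chi(1)\geq16$.
\end{lemma}
\begin{proof}
  Let $\lambda\in\widehat L$ lie under $\chi$, and let $R$ be its stabilizer in $T$.
  If $\lambda$ is nontrivial on $\pi^3M=2L$, then $-1\notin R$.
  So $R\times\{\pm1\}$ is elementary abelian, $\abs{R}\leq4$, and $\chi(1)\geq16$.

  Otherwise $\lambda$ restricts to a nontrivial character of $\pi^2M/\pi^3M\cong\Sigma$, given by $\angles{\cdot\,,y}$ for some $y\neq0$.
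  An element $g\in T$ fixes $\lambda$ if and only if $\angles{\phi_g\Sigma,y}=0$, that is, $\phi_gy=0$.
  This forces $Q(g)=0$.
  So $R$ is elementary abelian and $\abs{T:R}\geq8$.
  It remains to show that $\lambda$ does not extend to a linear character of $G_R$.

  Put $d=y^5\in\F_4$.
  Choose $w\in\F_4\setminus\F_2$, with $w=d^{-1}$ if $d\neq1$.
  In either case $\epsilon=w+dw^2$ lies in $\F_2$.
  Let $(t,g)\in G$ lie over $(\epsilon,w/y)\in\overline T$.
  Then
  \[ \phi_gy=y(\epsilon+w+dw^2)=0,\qquad \angles{c(g),y}=\Tr(\alpha w)=w+w^2=1, \]
  where we used $\alpha+\alpha^4=1$.
  Thus $(t,g)$ and $(0,-1)$ both lie in $G_R$.
  Their commutator is conjugate in $G_R$ to the translation by $\pm2t$, on which $\lambda$ takes the value $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  All degrees of $G$ divide $\abs{T}=64$, so the two lemmas give $\E(G)\subseteq\{0,2,4,5,6\}$.
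  The exponents $0$ and $2$ occur in $T$.
  The subgroups $\angles{Y\otimes1,1\otimes Y}$, $\angles{Y\otimes1}$ and $1$ are stabilizers of vectors in the self-dual $\Q_2T$-module $M\otimes\Q_2$.
  By Proposition~\ref{prop:stabilizer} the exponents $4$, $5$ and $6$ occur as well.
  Hence for all large $k$ the group $G/2^kL$ has set of degrees $\{1,4,16,32,64\}$.
  Its class is at least $k$, because $-1\in T$.
\end{proof}

\begin{remark}
  The group $G/\pi^2M$ has order $2^{10}$, with $32$ linear characters and $62$ characters of degree $4$.
  It has $32$ central elements, and each of the other $31$ cosets of $D$ contains at least two classes.
  So the remaining $62$ classes all have size $16$.
  Its class sizes are therefore the squares of its degrees, as for the self-dual groups of~\cite{AHO}, and they agree with those of the Suzuki $2$-groups $A(5,\theta)$ discussed there.
\end{remark}

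\end{document}
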